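\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{exmple}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prbm}{Problem}[section]

\begin{document}

\title{\bf Webs, the Mordell--Weil ranks of hyperelliptic fibrations
and Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be an irreducible plane curve of degree $d$ with arbitrary singularities, and let $s$ be the multiplicity of a root of its Alexander polynomial. We show that either $s$ is smaller than an absolute constant, or $C$ is a leaf of a web of order at most $6$ and degree $O(d/s)$. In the second case $C$ splits in a cover of the plane of degree at most $6$ whose branch curve has degree $O(d/s)$. It follows that the geometric genus and the class of $C$ are $O(d^2/s)$, and that such curves depend on $O(d^2/s^2)$ parameters. We prove a corresponding theorem for the Mordell--Weil rank of a family of hyperelliptic fibrations. Whether these multiplicities and ranks are bounded with no hypothesis remains open.
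\end{abstract}

\section*{Introduction}

Let $S$ be either $\PP^2$ or a smooth complex projective surface with a ruling $S\to B$. Let $\Lambda$ be a general line in the first case and a general fiber in the second. Put $K=\CC(S)$, and write $\deg E=E\cdot\Lambda$ for a divisor or a line bundle $E$ on $S$.

\begin{defin}\label{def:web}
Let $W$ be a nonzero element of $\Sym^e\Omega^1_{K/\CC}$. Considered up to a factor in $K^{\times}$, it is called a \emph{web of order $e$}. For a prime divisor $E$, let $\ord_EW$ be the least order along $E$ of the coefficients of $W$ in a local frame of $\Omega^1_S$.
\begin{enumerate}
\item[(i)] The \emph{degree} of $W$ is $\nu(W)=-\sum_E\ord_EW\cdot\deg E$.
\item[(ii)] Scale $W$ so that $\ord_EW=0$. We call $E$ a \emph{leaf} of $W$ if the pull-back of $W$ to $E$ is zero.
\end{enumerate}
\end{defin}

\begin{rem}\label{rem:ode}
An irreducible plane curve $f=0$ of degree $d$ is always a leaf of $df$, which has degree at most $d+1$. To be a leaf of a web of bounded order and of degree much smaller than $d$ is a strong restriction; see Lemma~\ref{lem:leaf}.

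On $\PP^1\times B$, let $t$ and $\tau$ be coordinates on the two factors, and write $W=\sum G_j\,dt^jd\tau^{e-j}$ with coprime $G_j\in\CC(B)[t]$. Then $\nu(W)=\max(\deg_t G_j+2j)$. The horizontal leaves other than $t=\infty$ are the algebraic solutions of $\sum G_j\,(dt/d\tau)^j=0$.
\end{rem}

We use webs to study the size of two groups that occur in the theory of Zariski pairs.
\begin{enumerate}
\item[(I)] The Mordell--Weil group of a hyperelliptic fibration.
\item[(II)] The first homology group of a cyclic multiple plane, measured by the Alexander polynomial.
\end{enumerate}

We begin with (I). Let $\Sigma_d$ be the Hirzebruch surface of even degree $d$, with negative section $\Delta_{0,d}$ and fiber $F_d$. Let $T_d\sim(2g+1)(\Delta_{0,d}+dF_d)$ be a curve disjoint from $\Delta_{0,d}$ with at worst simple singularities. The resolved double cover $S_d$ branched along $\Delta_{0,d}+T_d$ is a genus $g$ fibration over $\PP^1$. Tokunaga \cite{tokunaga} showed that divisibility in its Mordell--Weil group governs the splitting of curves and the existence of dihedral covers, and he obtained Zariski pairs in this way.

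It is not known how large this group can be for fixed $g$. The Shioda--Tate formula gives a bound on the rank which is linear in $d$. For $g=1$, on the other hand, the largest known rank was Shioda's $68$ \cite{shioda} until the recent example of rank $76$ \cite{rank76}. For elliptic fibrations over bases of higher dimension, bounds obtained by restriction to curves can be found in \cite{gmpsw}.

As for (II), the Alexander polynomial $\Delta_C$ of an irreducible plane curve $C$ of degree $d$ divides $(t-1)(t^d-1)^{d-2}$ \cite{libgober}. Suppose that $C=\{f=0\}$ has only nodes and cusps and that $6\mid d$. Cogolludo-Agust\'in and Libgober \cite{cl} identified $\deg\Delta_C$ with the rank of $y^2=x^3+f$ over $\CC(\PP^2)$ and deduced a better bound, which Kloosterman \cite{kloosterman} improved further. These bounds are still linear in $d$. Thus (I) and (II) lead to the same question.

\begin{prbm}\label{pbm}
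Are the ranks in (I), for fixed $g$, and the multiplicities of the roots in (II) bounded independently of $d$? What must a curve look like if they are large?
\end{prbm}

We give an answer to the second question for plane curves and for fibrations that vary in a family. This answers the first question whenever the relevant curve is not a leaf of a web of low degree.

The setting for (I) is as follows. Let $M$ be a line bundle on $S$ with $d=2\deg M>0$, and consider
\[
y^2=x^{2g+1}+a_1x^{2g}+\cdots+a_{2g+1},\qquad a_i\in H^0(S,M^{2i}),\quad g\ge1 .
\]
Over $\Lambda$, the right hand side defines a curve $T_d$ on $\Sigma_d$. Let $D\subset S$ be the reduced discriminant curve. We assume that
\begin{enumerate}
\item[(i)] $T_d$ is reduced and has at worst simple singularities, and
\item[(ii)] the monodromy representation of $\pi_1(S\setminus D)$ on the first complex homology group of a fiber is irreducible.
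\end{enumerate}
For $g=1$, the minimal equation of any elliptic curve over $K$ with nonconstant $j$-invariant satisfies (i) and (ii). No assumption is made on the singularities of $D$ or on the genus of $B$. Let $\MW(\mathcal J)$ be the group of $K$-rational points of the Jacobian $\mathcal J$ of the generic fiber.

\begin{thm}\label{thm:mw}
There is a constant $c(g)$, depending only on $g$, with the following property. If $r=\rank\MW(\mathcal J)\ge c(g)$, then there is a web $W$ on $S$ of order at most $24g^2$ such that
\[
\nu(W)\le c(g)\,\frac dr ,
\]
and the components of $D$ which are leaves of $W$ have total degree at least $d/8$.
\end{thm}

In the language of Remark~\ref{rem:ode}, suppose that a one-parameter family of surfaces $S_d$ has large rank $r$. Then the positions $t$ of at least $d/8$ singular fibers satisfy a single first order differential equation, whose degree in $t$ is $O(d/r)$.

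For (II) we obtain a more precise statement.

\begin{thm}\label{thm:alex}
There is an absolute constant $c$ with the following property. Let $C$ be an irreducible plane curve of degree $d$, with arbitrary singularities, and suppose that $\Delta_C$ has a root of multiplicity $s\ge c$. Then there is an integer $e$ with $2\le e\le6$ such that:
\begin{enumerate}
\item[(i)] $C$ is a leaf of an irreducible web of order $e$ and of degree at most $cd/s$.
\item[(ii)] There is a finite cover $\pi:Z\to\PP^2$ of degree $e$, with $Z$ irreducible and normal, whose branch curve has degree at most $cd/s$ and does not contain $C$, and such that some component of $\pi^{-1}(C)$ maps birationally onto $C$.
\end{enumerate}
\end{thm}

When $e=2$, (ii) says that $C$ is a splitting curve in the sense of \cite{tokunaga}.

The theorems have consequences in which webs do not appear. For an irreducible plane curve $C$, let $\gamma(C)$ be the larger of its geometric genus and its class.

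\begin{cor}\label{cor:main}
There are constants $c'$ and $c'(g)$ such that the following statements hold.
\begin{enumerate}
\item[(i)] If $C$ is an irreducible plane curve of degree $d$ and $\Delta_C$ has a root of multiplicity $s$, then $s\,\gamma(C)\le c'd^2$.
\item[(ii)] Let $\mathcal V\subset|\mathcal O_{\PP^2}(d)|$ be a locally closed set of irreducible curves, each of whose Alexander polynomials has a root of multiplicity at least $s\ge 1$. Then $\dim\mathcal V\le c'd^2/s^2$.
\item[(iii)] In the setting of Theorem~\ref{thm:mw}, suppose that $S=\PP^2$ and that $D$ is irreducible. Then $\gamma(D)\rank\MW(\mathcal J)\le c'(g)\,d^2$.
\end{enumerate}
\end{cor}

So the multiplicities and ranks are bounded independently of the degree as soon as the genus or the class is at least a fixed positive multiple of $d^2$, however complicated the singular points may be.

We do \emph{not} obtain an unconditional uniform bound. For (II), the case that remains is that of Theorem~\ref{thm:alex}\,(i), and we do not know whether it occurs with $s$ arbitrarily large. For (I), the method says nothing about a single rigid fibration. The constants are effective but large.

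The proofs rest on a generalized Wronskian of abelian integrals in two variables. Counting zeros and poles of Wronskians in one variable is a standard method over function fields \cite{bm}, and the passage from sections to their integrals goes back to Manin \cite{manin}. The filtration that we use is that of the higher fundamental forms \cite{gh}, and our web is the characteristic web of a system of Laplace equations. The new step is Proposition~\ref{prop:key}. It shows that the pole of the Wronskian along a curve is much smaller than expected unless the curve is characteristic.

The article has six sections. In \S1 we collect facts on webs, binary forms and Mordell--Weil groups. The inequality for Wronskians is proved in \S2. We deduce Theorems~\ref{thm:mw} and~\ref{thm:alex} from it in \S3 and \S4. Examples are given in \S5. In \S6 we prove Corollary~\ref{cor:main} and return to Zariski pairs.

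\section{Preliminaries}

\subsection{Summary on webs}

For general background we refer to \cite{pp}. On $\PP^2$, the classical degree of a web of order $e$, that is, its number of tangencies with a general line, is $\nu(W)-2e$.

\begin{lem}\label{lem:degree}
Let $W$ and $W'$ be webs on $S$. Then $\nu(W)\ge0$ and $\nu(WW')=\nu(W)+\nu(W')$. A prime divisor is a leaf of $WW'$ if and only if it is a leaf of $W$ or of $W'$.
\end{lem}

\begin{proof}
The statements on products follow from Gauss's lemma. A web $W$ of order $e$ is a nonzero section of $\Sym^e\Omega^1_S\otimes N$, where $N=\mathcal O(-\sum(\ord_EW)E)$ has degree $\nu(W)$. This section does not vanish identically on $\Lambda$, and $\Omega^1_S|_\Lambda$ is a sum of line bundles of degree $\le0$. Hence $\deg N\ge0$.
\end{proof}

Let $W$ be an irreducible web of order $e\ge1$ and degree $\nu$ on $\PP^2$. Let $P\subset\PP^2\times\check\PP^2$ be the flag variety. The tangent directions on which $W$ vanishes form a surface $Y\subset P$ of bidegree $(\nu-2e,e)$. The discriminant of the binary form $W$ is a nonzero section of $\mathcal O((2e-2)\nu-3e(e-1))$. Away from its zeros, $Y\to\PP^2$ is \'etale of degree $e$.

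\begin{lem}\label{lem:leaf}
Let $C$ be a leaf of $W$ of degree $n\ge2$, and suppose that $n>(2e-2)\nu$. Then the class $n^\vee$ and the geometric genus $g(C)$ satisfy
\[
n^\vee\le n\nu,\qquad 2g(C)-2\le e\,n\nu .
\]
\end{lem}

\begin{proof}
Let $o$ be a general point of $\PP^2$. Evaluating $W$ on the directions of the lines through $o$, we obtain a section of $\mathcal O(\nu-e)$. It does not vanish identically on $C$, and it vanishes at the $n^\vee$ smooth points of $C$ whose tangent passes through $o$. This gives the first inequality.

Let $\widetilde C\subset Y$ be the conormal lift of $C$. Let $\mathcal D\subset T_P$ be the contact distribution, so that $\det\mathcal D=\mathcal O(1,1)$. Take local coordinates $(x,y,p)$ in which $\mathcal D$ is the kernel of $dy-p\,dx$ and $Y$ is given by $F=0$. The vector fields
\[
F_p(\partial_x+p\,\partial_y)-(F_x+pF_y)\partial_p
\]
glue along $Y$ to a section $v$ of $\mathcal D\otimes(\det\mathcal D)^{-1}\otimes\mathcal O(Y)$. Since $n>(2e-2)\nu$, the discriminant of $W$ does not vanish on $C$. Hence $F_p\ne0$ at a general point of $\widetilde C$, and there $v$ spans $T_Y\cap\mathcal D=T_{\widetilde C}$.

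A derivation of a complex curve lifts to its normalization \cite{seidenberg}. So $v$ gives a nonzero twisted vector field on the normalization of $\widetilde C$, and
\[
2g(C)-2\le(\nu-2e-1)n+(e-1)n^\vee\le e\,n\nu. \qedhere
\]
\end{proof}

\subsection{Ideals of binary forms}

Put $R_1=\Der_\CC K$ and $R=\bigoplus R_k=\Sym_KR_1$. This is a polynomial ring in two variables over $K$. A homogeneous polynomial function of degree $e$ on $R_1$ is the same thing as an element of $\Sym^e\Omega^1_{K/\CC}$.

Let $G\in R_e$ be nonzero, and factor it as $v_1\cdots v_e$ over $\overline K$. We define a web $G^*$ of order $e$ by
\[
G^*(\xi)=\prod_i\det(\xi,v_i).
\]

Let $I\subsetneq R$ be a homogeneous ideal of finite codimension. Put $h_k=\dim_K(R/I)_k$, and let $m$ be the least integer with $I_m\neq0$. Then $h_k=k+1$ for $k<m$, and $h_m\le m$. The next lemma is the two-variable case of theorems of Macaulay and Gotzmann; compare \cite{davis}.

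\begin{lem}\label{lem:gcd}
For $k\ge m$ we have $h_{k+1}\le h_k$. If $h_{k+1}=h_k=e$, then there is $G\in R_e$ such that $I_k=GR_{k-e}$ and $I_{k+1}=GR_{k+1-e}$.
\end{lem}

\begin{proof}
Put $l=\dim I_k$. Let $G$ be the greatest common divisor of $I_k$, and let $e'$ be its degree. On $\PP^1_K$, the kernel of the surjection $I_k\otimes\mathcal O\to\mathcal O(k-e')$ is $\bigoplus_{i=1}^{l-1}\mathcal O(-b_i)$, where $b_i\ge1$ and $\sum b_i=k-e'$. Hence
\[
\dim I_{k+1}\ge\dim R_1I_k=2l-\#\{i:b_i=1\}\ge l+1 .
\]
This gives $h_{k+1}\le h_k$. If equality holds, then $I_{k+1}=R_1I_k$ and every $b_i$ is $1$. Thus $l=k-e'+1$, so that $e'=e$ and $I_k=GR_{k-e}$.
\end{proof}

For each $k$ with $h_k>0$, choose bases of $R_{h_k-1}$ and $(R/I)_k$, and put
\[
\Theta_k(\xi)=\det\bigl(\xi^{\,k+1-h_k}:R_{h_k-1}\longrightarrow(R/I)_k\bigr),\qquad\xi\in R_1 .
\]

\begin{lem}\label{lem:theta}
\begin{enumerate}
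\item[(i)] $\Theta_k\ne0$, so $\Theta_k$ is a web.
\item[(ii)] Suppose that $G$ divides every element of $I_k$, and let $W$ be the product of the distinct irreducible factors of $G^*$. Then $W^{k+1-h_k}$ divides $\Theta_k$.
\item[(iii)] If $I_k=GR_{k-e}$ with $G\in R_e$ and $k\ge e$, then every irreducible factor of $\Theta_k$ divides $G^*$.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $\overline K$ and write $h=h_k$. The annihilator $I_k^\perp$ is an $h$-dimensional space of forms of degree $k$ on $R_1$. We have $\Theta_k(\xi)=0$ if and only if some nonzero member of $I_k^\perp$ vanishes to order at least $h$ at $\xi$. In characteristic zero this fails for general $\xi$, because the Wronskian of $h$ linearly independent polynomials is nonzero. This proves (i).

Let $v$ be a linear factor of $G$, and let $v^*$ be a nonzero linear form on $R_1$ with $v^*(v)=0$. Evaluation of polynomials at $v^*$ is a nonzero functional on $(R/I)_k$. Take it as one of the coordinates on $(R/I)_k$. The corresponding row of the matrix defining $\Theta_k$ is then divisible by $v^*(\xi)^{k+1-h}$. This proves (ii).

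In (iii) we have $h=e$. If $\xi$ does not divide $G$, then $G$ cannot divide $\xi^{k+1-e}Q$ for any nonzero $Q\in R_{e-1}$. Hence $\Theta_k(\xi)\neq0$.
\end{proof}

\subsection{A review on Mordell--Weil groups and logarithms}

We keep the setting of Theorem~\ref{thm:mw}. Over $S\setminus D$, the Jacobians of the fibers form an abelian scheme, and every element of $\MW(\mathcal J)$ extends to a section of it. Let $\mathbb H$ be the local system of the first integral homology groups of the fibers.

By assumption (ii), $\mathbb H$ has no nonzero invariants. Hence the $K/\CC$-trace of $\mathcal J$ is zero, and $\MW(\mathcal J)$ is finitely generated by the Lang--N\'eron theorem. The local logarithms of sections form a local system $\mathbb U$, which fits into an exact sequence
\[
0\longrightarrow\mathbb H\longrightarrow\mathbb U\longrightarrow\MW(\mathcal J)\longrightarrow0 .
\]
The following is a well-known form of Manin's theorem of the kernel \cite{manin}.

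\begin{lem}\label{lem:manin}
Every nonzero sub-local system of $\mathbb U\otimes\CC$ contains $\mathbb H\otimes\CC$.
\end{lem}

\begin{proof}
We first check that the connecting map
\[
\MW(\mathcal J)\otimes\QQ\to H^1(S\setminus D,\mathbb H\otimes\QQ)
\]
is injective. If the class of $P$ is zero, then some positive multiple $kP$ has a single-valued logarithm $\ell$. For each $j\ge1$, $\exp(\ell/j)$ is a section of a finite \'etale cover of $S\setminus D$, so it is algebraic. Thus $kP$ is divisible by every integer in a finitely generated group, and $kP=0$.

The connecting map remains injective over $\CC$, so $\mathbb U\otimes\CC$ has no nonzero invariants. Now take a sub-local system which does not contain $\mathbb H\otimes\CC$. By irreducibility it meets $\mathbb H\otimes\CC$ trivially. It therefore embeds in the constant system $\MW(\mathcal J)\otimes\CC$, and so it is zero.
\end{proof}

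\section{An inequality for Wronskians}

In this section, $D=\sum D_i$ is any reduced divisor on $S$, and $L$ is a line bundle with $\deg L=-a<0$.

\begin{defin}\label{def:system}
A \emph{system of integrals} is a local system $U$ of finite rank $n$, consisting of holomorphic sections of $L$ on $S\setminus D$, together with a sub-local system $U_0$ of rank $\rho\ge1$ and integers $f_i\ge0$, such that the following conditions hold.
\begin{enumerate}
\item[(a)] The monodromy of $U/U_0$ is trivial, and that of $\det U_0$ is finite.
\item[(b)] Near a general point of $D_i$, take coordinates $(z,w)$ with $D_i=\{z=0\}$, and a holomorphic frame of $L$. Every element of $U$ is a finite sum
\[
\sum z^\lambda(\log z)^j\phi_{\lambda,j}(z,w),
\]
where $\lambda\in\QQ$ and $\phi_{\lambda,j}$ is holomorphic.
\item[(c)] If $\deg D_i>0$, then the exponents in (b) can be taken to satisfy $\lambda\ge-1$, and the elements of $U$ which are holomorphic across $z=0$ form a subspace of codimension at most $f_i$.
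\end{enumerate}
We put $b=\sum f_i\deg D_i$.
\end{defin}

\begin{thm}\label{thm:general}
For positive integers $\kappa$ and $\rho$ there is a constant $c(\kappa,\rho)$ with the following property. If $U$ is a system of integrals with $b\le\kappa a$ and $n\ge c(\kappa,\rho)$, then there is a web $W$ of order at most $\kappa$ such that
\[
\nu(W)\le c(\kappa,\rho)\,\frac bn
\qquad\text{and}\qquad
\sum_{D_i\text{ a leaf of }W}f_i\deg D_i\ge\frac a2 .
\]
\end{thm}

We first attach an ideal $I\subset R$ to $U$. Fix a nonzero rational section $\sigma$ of $L$ and a transcendence basis $x,y$ of $K$. On a small ball, write a basis of $U$ as $u_1\sigma,\dots,u_n\sigma$, where the first $\rho$ elements span $U_0$. Put $u=(u_1,\dots,u_n)$. Let $T_k$ be the $K$-span of the vectors
\[
\partial_x^i\partial_y^ju,\qquad i+j\le k,
\]
and put $T=\bigcup T_k$.

\begin{lem}\label{lem:rational}
Any $n\times n$ determinant with rows in $T$ has a power which lies in $K$. Moreover $\dim_KT=n$, and a $K$-basis of $T$ has nonzero determinant.
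\end{lem}

\begin{proof}
By (a), a power of the determinant is a single-valued meromorphic function on $S\setminus D$. By (b), it is meromorphic at the general points of $D$. It therefore extends meromorphically to $S$, and so it is rational.

Since the $u_i$ are linearly independent over $\CC$, some $n$ derivatives of $u$ have nonzero determinant. By Cramer's rule, the coordinates of any other derivative in terms of these are ratios of two determinants. Such a ratio is single-valued and has a rational power. Hence it lies in $K$.
\end{proof}

Taking symbols of differential operators, we obtain an isomorphism of graded modules
\[
\bigoplus_kT_k/T_{k-1}\cong R/I,
\]
where $I$ is a homogeneous ideal of codimension $n$. We use the notation $h_k$, $m$, $\Theta_k$ of \S1.2 for this ideal, and put $t_k=\dim T_k=h_0+\dots+h_k$. By Lemma~\ref{lem:gcd}, $h_k\le m$ for all $k$.

\begin{prop}\label{prop:key}
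Let $q\ge\rho-1$ be an integer with $h_q>0$.
\begin{enumerate}
\item[(i)] We have
\[
a\,t_q+\sum_{k=0}^q\nu(\Theta_k)\le b\,(q+1).
\]
\item[(ii)] Let $m-1\le p<q$. Let $b'$ be the sum of $f_i\deg D_i$ over those $D_i$ which are leaves of some $\Theta_k$ with $p<k\le q$. Then
\[
a\,t_q\le b'(q+1)+b\,(p+1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $t=t_q$.

\medskip
\textbf{Step 1: a subsystem of rank $t$.}
Consider the span of the derivatives of order $\le k$ of $(u_1,\dots,u_\rho)$ over the field of meromorphic functions on the ball. It increases strictly with $k$ until its dimension is $\rho$. Since $q\ge\rho-1$, the first $\rho$ columns of the $t\times n$ matrix formed by a basis of $T_q$ are independent. This matrix has rank $t$ by Lemma~\ref{lem:rational}. So it has a nonzero $t\times t$ minor which involves the first $\rho$ columns.

The columns of this minor span a subspace $U'$ with $U_0\subset U'\subset U$. By (a), $U'$ is a sub-local system. It is again a system of integrals, with the same $f_i$. Let $u'$ be the corresponding part of $u$.

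\medskip
\textbf{Step 2: the determinant.}
Let $E$ be a prime divisor. Choose rational functions $z,w$ which are coordinates at a general point of $E$, with $E=\{z=0\}$ there. Write $\sigma=g_E\sigma_E$, where $\sigma_E$ is a local frame of $L$. Let $\xi_0,\dots,\xi_q$ be $\CC$-linear combinations of $\partial_z$ and $\partial_w$. Let $\Psi_E$ be the $t\times t$ determinant with rows
\begin{equation}\label{eq:rows}
\xi_k^{\,k+1-h_k}\,\partial_z^{\,j}\,\partial_w^{\,h_k-1-j}(g_Eu'),
\qquad 0\le k\le q,\quad 0\le j<h_k .
\end{equation}

Fix a basis of $T_q$ adapted to the flag $T_0\subset\dots\subset T_q$, independently of $E$. Let $\phi$ be its minor in the columns of $U'$. Normalize $\Theta_k$ by using the induced basis of $T_k/T_{k-1}$ and the monomials in $\partial_x,\partial_y$.

Conjugation by $g_E$ does not change the symbol of an operator. So the matrix expressing the rows \eqref{eq:rows} in the adapted basis is block triangular, and its diagonal blocks depend only on the symbols. We obtain
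\begin{equation}\label{eq:product}
\Psi_E=\pm\,g_E^{\,t}\,J_E^{\,\beta}\,\phi\,\prod_{k=0}^q\Theta_k(\xi_k),
\end{equation}
where $dx\wedge dy=J_E\,dz\wedge dw$ and $\beta=\sum_{k\le q}\binom{h_k}2$.

By Lemma~\ref{lem:rational} applied to $U'$, a power of $\phi$ is rational. Thus $\ord_E\phi\in\QQ$ is defined, and $\sum_E\ord_E\phi\cdot\deg E=0$. Put
\[
o_E=t\ord_Eg_E+\beta\ord_EJ_E+\ord_E\phi+\sum_{k\le q}\ord_E\Theta_k .
\]
Since $\deg K_S<0$, we have
\begin{equation}\label{eq:sum}
-\sum_Eo_E\deg E=a\,t-\beta\deg K_S+\sum_{k\le q}\nu(\Theta_k)
\ \ge\ a\,t+\sum_{k\le q}\nu(\Theta_k).
\end{equation}

\medskip
\textbf{Step 3: local estimates.}
By \eqref{eq:product}, we have $o_E=\ord_E\Psi_E$ provided that
\[
\ord_E\bigl(\Theta_k(\xi_k)\bigr)=\ord_E\Theta_k\quad\text{for every }k.
\]
This condition holds for general $\xi_k$. It also holds for $\xi_k=\partial_w$ when $E$ is not a leaf of $\Theta_k$.

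If $E\not\subset D$, then all the entries of $\Psi_E$ are holomorphic at a general point of $E$, so $o_E\ge0$. Divisors of degree zero do not contribute to \eqref{eq:sum}.

Now let $E=D_i$ with $\deg D_i>0$. By (c), after a constant change of basis of $U'$, all but at most $f_i$ columns of $\Psi_E$ are holomorphic. Suppose that every operator in \eqref{eq:rows} has order at most $l$ in $\partial_z$. By (b) and (c), the entries of the remaining columns are $O(|z|^{-l-1-\varepsilon})$ on sectors, for every $\varepsilon>0$. Hence
\[
\ord_E\Psi_E\ge-f_i(l+1).
\]

With general $\xi_k$ we can take $l=q$. This gives $o_E\ge-f_i(q+1)$, and (i) follows from \eqref{eq:sum}.

Suppose in addition that $D_i$ is not a leaf of any $\Theta_k$ with $p<k\le q$. Take $\xi_k$ general for $k\le p$, and take $\xi_k=\partial_w$ for $k>p$. The operators with $k>p$ then have order at most $h_k-1\le m-1\le p$ in $\partial_z$. So we can take $l=p$, and $o_E\ge-f_i(p+1)$. Since $\nu(\Theta_k)\ge0$, (ii) follows from \eqref{eq:sum}.
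\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first bound $m$. If $m\ge\rho$, Proposition~\ref{prop:key}\,(i) with $q=m-1$ gives $a\,m(m+1)/2\le bm$. So in every case
\[
m\le\max(\rho,2\kappa).
\]

Next we find a long interval on which $h_k$ is constant. For $1\le e\le m$, let $k_e$ be the largest $k$ with $h_k\ge e$, and put $k_{m+1}=m-1$. Then $k_1\ge\dots\ge k_{m+1}$. By Lemma~\ref{lem:gcd}, $h_k=e$ for $k_{e+1}<k\le k_e$. Also $n\le m(k_1+1)$. Consider the condition
\begin{equation}\label{eq:long}
k_e+1\ge2\kappa\,(k_{e+1}+1).
\end{equation}
If it fails for all $e\le m$, then $n\le m^2(2\kappa)^m$. We exclude this by taking $c(\kappa,\rho)$ large.

Let $e$ be the least index satisfying \eqref{eq:long}, and put $p=k_{e+1}$ and $q=k_e$. Then
\begin{equation}\label{eq:nq}
n\le m(2\kappa)^{m}(q+1).
\end{equation}
After increasing $c(\kappa,\rho)$, we may therefore assume that $q$ is as large as we wish in terms of $\kappa$ and $\rho$. In particular $q\ge\rho-1$, and $q-p\ge(q+1)/2\ge2$.

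By Lemma~\ref{lem:gcd}, there is $G\in R_e$ with $I_k=GR_{k-e}$ for all $k$ with $p<k\le q$. Let $W$ be the product of the distinct irreducible factors of $G^*$. We check the three assertions for $W$.

\medskip
\textbf{The leaves.} By Lemmas~\ref{lem:degree} and~\ref{lem:theta}\,(iii), a leaf of $\Theta_k$ with $p<k\le q$ is a leaf of $W$. We have $t_q\ge q+1$, and $b(p+1)\le a(q+1)/2$ by \eqref{eq:long}. Hence Proposition~\ref{prop:key}\,(ii) gives $b'\ge a/2$.

\medskip
\textbf{The degree.} For $k\le q$ we have $R_{q-k}I_k\subset I_q$, so $G$ divides every element of $I_k$. Also $q+1\ge2m$ by \eqref{eq:long}. Lemmas~\ref{lem:degree} and~\ref{lem:theta}\,(ii) give
\[
\sum_{k\le q}\nu(\Theta_k)\ge\nu(W)\sum_{k=m}^q(k+1-m)\ge\nu(W)\,\frac{(q+1)^2}8 .
\]
By Proposition~\ref{prop:key}\,(i) and \eqref{eq:nq},
\[
\nu(W)\le\frac{8b}{q+1}\le8m(2\kappa)^m\,\frac bn .
\]

\medskip
\textbf{The order.} We have $h_k\ge e$ for $e-1\le k\le q$. So Proposition~\ref{prop:key}\,(i) gives
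\[
e(q+2-e)\le t_q\le\kappa(q+1).
\]
Since $e\le m$, $q$ is large and $\kappa$ is an integer, it follows that $e\le\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mw}}

The relative form $dx/y$ takes values in $L=M^{1-2g}$, so that $a=(2g-1)d/2$. Pairing logarithms with $dx/y$, we get a map from $\mathbb U\otimes\CC$ to the sheaf of holomorphic sections of $L$ on $S\setminus D$. Its kernel is a sub-local system. It does not contain $\mathbb H\otimes\CC$, because $dx/y$ has a nonzero period. By Lemma~\ref{lem:manin}, the map is injective.

Let $U$ and $U_0$ be the images of $\mathbb U\otimes\CC$ and $\mathbb H\otimes\CC$. Their ranks are $n=r+2g$ and $\rho=2g$.

\begin{lem}\label{lem:mwsystem}
$U$ is a system of integrals with $f_i=2g$ for all $i$.
\end{lem}

\begin{proof}
Condition (a) holds because $U/U_0=\MW(\mathcal J)\otimes\CC$ and the monodromy of $\mathbb H$ is symplectic. The elements of $U$ are integrals of an algebraic form over relative cycles in an algebraic family. So (b) follows from the regularity of the Gauss--Manin connection \cite{deligne} and the quasi-unipotence of the local monodromy.

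Suppose that $\deg D_i>0$. The curve $\Lambda$ meets $D_i$ transversely at general points. By assumption (i), the double cover has only rational double points over the generic point of $D_i$. Hence $dx/y$ is a regular section of the relative dualizing sheaf of its minimal resolution $\mathcal X$ over $\mathcal O_{S,D_i}$.

Since $\mathcal X$ has a section, the identity component of the N\'eron model of $\mathcal J$ is $\operatorname{Pic}^0$ of $\mathcal X$, and its Lie algebra is $H^1(\mathcal X,\mathcal O_{\mathcal X})$ \cite[Theorems 9.5/4 and 8.4/1]{blr}. Thus $dx/y$ is a regular linear form on this Lie algebra. A positive multiple of any $P\in\MW(\mathcal J)$ lies in the identity component, so it has a holomorphic logarithm near a general point of $D_i$. The holomorphic elements of $U$ therefore surject onto $U/U_0$, and they have codimension at most $2g$.

It remains to bound the exponents of the periods. On $\Lambda$, the form $dz\wedge dx/y$ is a holomorphic $2$-form on $S_d$ near the fiber $z=0$. Hence the square of the Hodge norm of $dx/y$ is locally integrable in $z$. On a sector, the Hodge norm of a flat cycle grows at most like a power of $|\log|z||$ \cite{schmid}. It follows that no period has a term with $\lambda<-1$. This holds for every general $\Lambda$, which proves (c).
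\end{proof}

The discriminant is a section of $M^{4g(2g+1)}$, so $\deg D\le2g(2g+1)d$. Hence
\[
b\le4g^2(2g+1)d\le24g^2a .
\]
We apply Theorem~\ref{thm:general} with $\kappa=24g^2$ and $\rho=2g$. If $r$ is large in terms of $g$, we obtain a web $W$ of order at most $24g^2$ with $\nu(W)\le c(g)d/r$. The components of $D$ which are leaves of $W$ have total degree at least
\[
\frac a{4g}=\frac{(2g-1)d}{8g}\ge\frac d8 .
\]
This proves Theorem~\ref{thm:mw}. \qed

\section{Proof of Theorem~\ref{thm:alex}}

Let $F$ be a homogeneous equation of $C$. For a divisor $N$ of $d$, let $X_N$ be a smooth projective model of the cyclic cover $\eta^N=F$, where $\eta$ takes values in $\mathcal O(d/N)$. For $0<j<N$, let $V_j\subset H^0(X_N,\Omega^1)$ be the space of forms which transform like $\eta^j$ under the covering group.

We use the following theorem of Libgober \cite{libgober}: for irreducible $C$, the polynomial $\Delta_C$ is the characteristic polynomial of a generator of the covering group acting on $H^1(X_d,\QQ)$.

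In particular, a root of $\Delta_C$ is a root of unity of some order $N\ge2$ dividing $d$, and all primitive $N$-th roots of unity have the same multiplicity $s$. By the Hodge decomposition,
\[
s=\dim V_j+\dim V_{N-j}\qquad\text{whenever }\gcd(j,N)=1.
\]
There is always such a $j$ with $1/6\le j/N\le1/2$. Indeed, take $j=1$ if $N=2$. Otherwise take $(N-1)/2$, $N/2-1$ or $N/2-2$, according as $N$ is odd, divisible by $4$, or congruent to $2$ modulo $4$. Replacing $j$ by $N-j$ if necessary, we fix $j$ prime to $N$ such that
\[
\alpha=j/N\ge1/6,\qquad\dim V_j\ge s/2 .
\]

The forms in $V_j$ are closed, and the cover is \'etale over $\PP^2\setminus C$. Let $U$ be the local system on $\PP^2\setminus C$ of all quotients $u/\eta^j$, where $u$ is a local holomorphic function with $du\in V_j$. These quotients are sections of $L=\mathcal O(-\alpha d)$. Put $U_0=\CC\,\eta^{-j}$.

\begin{lem}\label{lem:alexsystem}
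$U$ is a system of integrals for $D=C$, with
\[
n=\dim V_j+1,\qquad\rho=1,\qquad a=\alpha d,\qquad b=d.
\]
\end{lem}

\begin{proof}
Continuation along a loop multiplies $\eta^j$ and $du$ by the same root of unity. So it changes $u/\eta^j$ by an element of $U_0$. This gives (a).

Near a general point of $C=\{z=0\}$, the cover is smooth, with coordinates $(\eta,w)$ and $\eta^N=z$. Take $\omega\in V_j$, and let $u$ be the primitive of $\omega$ which vanishes at the given point. Then $u$ transforms like $\eta^j$, so
\begin{equation}\label{eq:local}
u=\eta^j\phi(z,w)=z^\alpha\phi(z,w)
\end{equation}
with $\phi$ holomorphic. Thus $U$ is spanned by holomorphic functions together with $z^{-\alpha}$. This gives (b) and (c), with $f_1=1$.
\end{proof}

The next lemma rules out webs of order one.

\begin{lem}\label{lem:foliation}
If $C$ is a leaf of a web of order one and degree $\nu<\alpha d$, then $\dim V_j\le1$.
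\end{lem}

\begin{proof}
The web is given by a nonzero section $v$ of $T_{\PP^2}(\nu-3)$ which is tangent to $C$. For $\omega\in V_j$, the quotient $\omega(v)/\eta^j$ is a single-valued section of $\mathcal O(\nu-3-\alpha d)$ on $\PP^2\setminus C$. By \eqref{eq:local}, it is holomorphic along $C$, because $z$ divides $v(z)$. Since the degree of this line bundle is negative, $\omega(v)=0$. Thus all the forms in $V_j$ are proportional over $K$.

Suppose that $\dim V_j\ge2$. We follow the argument of Castelnuovo and de Franchis. The ratio of two independent forms is a nonconstant element of $K$. By L\"uroth's theorem, the algebraic closure in $K$ of the field it generates is of the form $\CC(\theta)$.

As the forms are closed, each of them can be written as $\psi\,d\theta$, with $\psi\in\CC(X_N)$ algebraic over $\CC(\theta)$. Since $\psi^N\in K$, we have $\psi^N\in\CC(\theta)$. Likewise, the ratio of any two nonzero $\psi$'s lies in $\CC(\theta)$. Fix one $\psi\ne0$. Then $K(\psi)=\CC(X_N)$, and $\CC(\theta,\psi)$ is the function field of a cyclic cover $\Gamma\to\PP^1$ of degree $N$. The space $V_j$ embeds in an eigenspace of $H^1(\Gamma,\CC)$ for a faithful character. This eigenspace has dimension $k-2$, where $k$ is the number of branch points. Hence $k\ge4$.

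The curve $C$ lies in at most one member of the pencil defined by $\theta$. Choose three branch points whose members do not contain $C$, and let $m_1,m_2,m_3\ge2$ be their ramification indices. The cover $\eta^N=F$ is unramified away from $C$. So every component of the $i$-th member has multiplicity divisible by $m_i$.

There is a connected Galois cover of $\PP^1$ branched exactly at these three points, with indices $m_1,m_2,m_3$ \cite{fox}. Its normalized pull-back to $\PP^2$ is irreducible, since $\CC(\theta)$ is algebraically closed in $K$. It is also unramified in codimension one. This contradicts the purity of the branch locus and the simple connectedness of $\PP^2$.
\end{proof}

We can now finish the proof. Since $b\le6a$, Theorem~\ref{thm:general} applies to $U$ with $\kappa=6$ and $\rho=1$. If $s$ is larger than an absolute constant, we obtain a web of order at most $6$ which has $C$ as a leaf. By Lemma~\ref{lem:degree}, $C$ is a leaf of one of its irreducible factors $W$, and
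\[
\nu(W)\le2c(6,1)\,d/s .
\]
For $s$ large we have $10\,\nu(W)<d$ and $\dim V_j\ge2$. By Lemma~\ref{lem:foliation}, the order $e$ of $W$ is then at least $2$. This proves (i).

Let $Y$ be the surface attached to $W$ in \S1.1, and let $Z$ be the normalization of $\PP^2$ in $\CC(Y)$. Then $Z\to\PP^2$ has degree $e$. Its branch curve is contained in the zero set of the discriminant of $W$, which has degree at most $10\,\nu(W)<d$. In particular the discriminant does not vanish on $C$, so $Z$ and $Y$ coincide over a general point of $C$. The conormal lift of $C$ gives a component of $\pi^{-1}(C)$ which maps birationally onto $C$. This proves (ii). \qed

\section{Examples}

The first example shows that the order of magnitude of the degree bound in Theorem~\ref{thm:general} cannot be improved.

\begin{exmple}
Let $C$ be a union of $d$ concurrent lines, where $6\mid d$, and take $N=6$, $j=1$. The proof of Lemma~\ref{lem:alexsystem} does not use irreducibility. The surface $X_6$ is ruled over a curve $\eta^6=f(t)$, where $f$ has $d$ simple roots. The space $V_1$ has the basis
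\[
t^i\,dt/\eta^5,\qquad 0\le i\le 5d/6-2 .
\]
So $n=5d/6$, $a=d/6$ and $b=d$. Theorem~\ref{thm:general} gives a web of degree bounded independently of $d$. Every web of positive order on $\PP^2$ has degree at least $2=(5/3)\,b/n$. The pencil of lines attains this value, and every component of $C$ is a leaf of it.
\end{exmple}

The second example is not used in any proof. It indicates why webs of order at least two are hard to exclude.

\begin{exmple}
Let $6\mid l$, and consider the family of curves
\[
\eta^6=(t^l-1)(t^l-\tau).
\]
Its branch points move along leaves of the web $dt\,(l\tau\,dt-t\,d\tau)$. This web has order $2$ and degree $4$ for every $l$.

For $0<k<2l/3$, the forms $t^{k-1}dt/\eta^5$ and $t^{k+l-1}dt/\eta^5$ are holomorphic. They belong to the same character of the group $\ZZ/6\times\ZZ/l$ which acts on $\eta$ and $t$. The quotient map to the $t^l$-line has four branch points, so the corresponding eigenspace of $H^1$ has dimension $2$. The two forms therefore span it, and it is a flat subspace of type $(1,0)$.

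In this way we get a flat unitary subbundle of the Hodge bundle, of rank $4l/3-2$, which is unbounded. Over a disc in the $\tau$-line it cannot be distinguished from a constant subbundle. We therefore expect that a complete solution of Problem~\ref{pbm} will have to use the global monodromy more strongly than we have done.
\end{exmple}

\section{Application to equisingular families and Zariski pairs}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A plane curve of degree $n$ has genus and class at most $n^2$, and $\dim|\mathcal O(d)|\le2d^2$. So all three statements are trivial when $s$, or the rank, is bounded by a constant. We may assume that it is large.

(i) Take $W$ as in Theorem~\ref{thm:alex}. For $s$ large we have $(2e-2)\nu(W)<d$. Lemma~\ref{lem:leaf} then gives
\[
\gamma(C)\le3d\,\nu(W)+1\le4cd^2/s .
\]

(ii) By Theorem~\ref{thm:alex}, each member of $\mathcal V$ is a leaf of an irreducible web of order $e\le6$ and degree $\nu\le cd/s$. There are finitely many pairs $(e,\nu)$. In affine coordinates, a web with given $e$ and $\nu$ is defined by $e+1$ polynomials of degree at most $\nu$. These webs therefore form a family of dimension less than
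\[
7\binom{\nu+2}2\le21\nu^2 .
\]
At most $e$ leaves of a given web pass through a general point of $\PP^2$. Hence its leaves of degree $d$ form a family of dimension at most one. It follows that $\dim\mathcal V\le21c^2d^2/s^2$.

(iii) Put $r=\rank\MW(\mathcal J)$. By Theorem~\ref{thm:mw} and Lemma~\ref{lem:degree}, $D$ is a leaf of an irreducible web $W$ of order $e\le24g^2$ with $\nu(W)\le c(g)d/r$. Moreover,
\[
d/8\le\deg D\le2g(2g+1)d .
\]
Since $\nu(W)\ge2$, for $r$ large we have both $\deg D\ge2$ and $\deg D>(2e-2)\nu(W)$. The assertion now follows from Lemma~\ref{lem:leaf}.
\end{proof}

The genus and the class of an irreducible plane curve are determined by its degree and the topological types of its singular points. They are therefore common to all the members of a Zariski $k$-plet, and Corollary~\ref{cor:main}\,(i) gives the following statement.

\begin{prop}
Let $(C_1,\dots,C_k)$ be a Zariski $k$-plet of irreducible curves of degree $d$ whose genus or class is at least $\varepsilon d^2$. For any complex number $\zeta$, the multiplicity of $\zeta$ as a root of $\Delta_{C_i}$ takes at most $1+c'/\varepsilon$ values as $i$ varies, whatever $d$ and $k$ are.
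\end{prop}

\end{document}
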